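\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}\newtheorem*{defin}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Cyclic symmetry and outer billiards]{Morse relations with a cyclic symmetry and periodic orbits of outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Morse relations for a function whose critical points are permuted by a symmetry, we answer Tabachnikov's question on the number of periodic orbits of the outer billiard map in $\R^{2d}$. For a generic table and every $n\ge3$ there are at least $2d\lfloor (n-1)/2\rfloor$ orbits of period $n$, and this bound is sharp. When $n$ is a prime or twice a prime, the same bound holds for every table. Every table has at least two orbits of each minimal period $n\ge3$.
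\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of a sphere force only two critical points. A symmetry can force many more. When a finite group acts freely, one finds them by applying Lusternik--Schnirelman theory to the quotient. In periodic problems, however, the cyclic group usually does not act freely, because shorter orbits can be iterated.

Giamb\`o, Giannoni and Piccione \cite[Theorem~A]{GGP} observed that the quotient is not always needed. If a Morse function on a sphere has an even number of critical points of each index, then no coefficient of the remainder in the Morse relations can vanish, and so every index occurs. We carry this argument over to a cyclic symmetry of arbitrary order and apply it to outer billiards.

\subsection{Functions with a displacing symmetry}
Homology is taken with rational coefficients. The \emph{critical groups} of an isolated critical point $x$ of $f$ are
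\[C_k(x)=H_k\big(\{f\le f(x)\},\{f\le f(x)\}\setminus\{x\}\big).\]
If $x$ is nondegenerate, then $C_k(x)\ne0$ exactly when $k$ is its Morse index.

\begin{defin}
A \emph{displacing symmetry} of a smooth function $f:\M\to\R$ is a diffeomorphism $\sigma$ of $\M$ that preserves $f$ and fixes none of its critical points.
\end{defin}

The powers of $\sigma$ are allowed to fix critical points.

\begin{teoA}
Let $m\ge1$, and let $\M$ be a connected manifold with $H_k(\M)=0$ for $0<k<m$. Let $f:\M\to\R$ be smooth, proper and bounded below, with finitely many critical points. If $f$ has a displacing symmetry, then for each $k=0,\dots,m$ some critical point has $C_k\ne0$.
\end{teoA}

\begin{proof}
Choose regular values that separate the critical values. They give compact $\sigma$-invariant sublevels $\emptyset=M_0\subset\dots\subset M_s$, with $M_s$ a deformation retract of $\M$. The space $H_k(M_i,M_{i-1})$ is the direct sum of the groups $C_k(x)$ at the $i$-th critical level. Since $\sigma$ permutes these summands and fixes none, its trace on this space is zero.

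Let $B_k$ be the direct sum over $i$ of the images of $\partial:H_{k+1}(M_i,M_{i-1})\to H_k(M_{i-1})$. Let $b_k$ be the trace of $\sigma$ on $B_k$, with $b_{-1}=0$. Taking traces in the exact sequences of the pairs and summing over $i$ gives the Morse relations
\[0=\operatorname{tr}\big(\sigma|H_k(\M)\big)+b_k+b_{k-1}.\]
Thus $b_0=-1$, and $b_k=-b_{k-1}$ for $0<k<m$. So $B_k\ne0$ for $0\le k<m$, and some critical point has $C_{k+1}\ne0$. A minimum has $C_0\ne0$.
\end{proof}

\begin{rem}
Taking traces in the Morse relations is a classical device. Here it replaces the parity assumption of \cite{GGP}. Divisibility alone would not suffice: a symmetry of order $15$ may have critical orbits of $3$ and of $5$ points, and then the Morse numbers need have no common divisor.
\end{rem}

\subsection{Periodic orbits of outer billiards}
Identify $\R^{2d}$ with $\mathbb C^d$, and let $J$ be multiplication by $i$. A \emph{table} is a convex body $K\subset\R^{2d}$ whose boundary is smooth and has positive curvature. Let $h$ be its support function. For $w\ne0$, the point $q(w)=\nabla h(w)$ is the point of $\partial K$ with outer normal $w$, and $Jw$ is the characteristic direction there. The \emph{outer billiard map} $T$ of $\R^{2d}\setminus K$, introduced in this generality in \cite{T95}, is given by
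\[T\big(q(w)-Jw\big)=q(w)+Jw.\]

An \emph{$n$-periodic orbit} is the $T$-orbit of a fixed point of $T^n$, so its minimal period divides $n$. It is \emph{nondegenerate} if $1$ is not an eigenvalue of $dT^n$ at its points. There are no orbits of period $1$ or $2$.

In the plane, Birkhoff's argument gives two $n$-periodic orbits for each rotation number $k/n\in(0,1/2)$. In higher dimension, Tabachnikov proved that an orbit exists for each odd prime period \cite{T95}, and that there are at least $2d$ orbits of period $3$ \cite{T03}. He posed the problem of estimating the number of orbits of other periods in \cite{T15}. Albers, Ch\'avez C\'aliz and Tabachnikov studied odd-periodic orbits for more general submanifolds \cite{ACT1}, and showed that the orbits of a given period stay in a bounded region \cite{ACT2}.

Lower bounds that grow with the period are known for inner billiards \cite{FT,Kar} and for symplectic billiards \cite{ACT3}. To our knowledge, for outer billiards with $d\ge2$ there was no such bound, and orbits of even minimal period were not known to exist for an arbitrary table. Put
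\[N(n)=2d\Big\lfloor\frac{n-1}2\Big\rfloor.\]
As an application of Theorem~A we prove the following.

\begin{teoB}
Let $d\ge1$ and $n\ge3$.
\begin{itemize}
\item[(a)] If all $n$-periodic orbits of a table are nondegenerate, then there are at least $N(n)$ of them.
\item[(b)] For a generic\footnote{That is, for a residual set of support functions in the $C^\infty$ topology.} table, the assumption of {\rm(a)} holds for all $n$.
\item[(c)] Some table has exactly $N(n)$ orbits of period $n$, all nondegenerate.
\end{itemize}
\end{teoB}

The variational principle used in \cite{T95,T03} is defined on the tangency points. It requires odd $n$, and it has critical points that are not orbits. We use the edges of the orbit as variables instead. This is a discrete form of Clarke's dual action principle \cite{Cl}; a related polygonal form appears in Haim-Kislev's formula for the capacity of a polytope \cite{HK}. The resulting function lives on a quadric with the homotopy type of $S^{N(n)-1}$. After a smoothing, all its critical points are orbits.

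\subsection{Arbitrary tables}
The same function gives estimates with no assumption of nondegeneracy.

\begin{teoC}
Let $K\subset\R^{2d}$ be any table, and let $n\ge3$.
\begin{itemize}
\item[(a)] If $n$ is a prime or twice a prime, there are at least $N(n)$ orbits of period $n$.
\item[(b)] For every $n$, there are at least $N(n)/(2d-1)$ orbits of period $n$.
\item[(c)] For every $n$, there are at least two orbits of minimal period $n$.
\end{itemize}
\end{teoC}

By Theorem~B(c), the bound in (a) is sharp. Thus the least possible number of orbits of odd prime period $p$ is exactly $d(p-1)$. We do not know whether the bound $N(n)$ holds for degenerate tables when $n$ is neither a prime nor twice a prime.

\begin{corD}
Let $P(R)$ be the number of periodic orbits of minimal period at most $R$. Then
\[\limsup_{R\to\infty}\frac{P(R)}{R^2}\ge\frac{3d}{(2d-1)\pi^2}\]
for every table. For a generic table the limit superior is at least $3d/\pi^2$.
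\end{corD}

\section{Variational theory for periodic orbits}

We place the origin in the interior of $K$, so that $h(w)>0$ for $w\ne0$. The Hessian $D^2h(w)$ annihilates $w$ and is positive definite on $w^\perp$.

Let us first check that $w\mapsto q(w)-Jw$ is a diffeomorphism from $\R^{2d}\setminus\{0\}$ onto $\R^{2d}\setminus K$. Its values lie outside $K$ by strict convexity. If $w$ and $w'$ have the same image, then $\ip{q(w)-q(w')}{w-w'}=0$. This forces $q(w)=q(w')$, and then $w=w'$. The derivative $D^2h(w)-J$ is injective for the same reason. Finally, the map is proper and its target is connected, so it is onto.

Fix $n\ge3$, write $N=N(n)$, and take indices in $\Z/n$. Put
\[E=\Big\{w\in(\R^{2d})^n:\sum_jw_j=0\Big\},\qquad E^*=\{w\in E: w_j\ne0\text{ for all }j\},\]
and let $(\sigma w)_j=w_{j+1}$. Writing the points of an orbit as $z_j=q(w_j)-Jw_j$, we see that the fixed points of $T^n$ correspond bijectively to the solutions $w\in E^*$ of
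\begin{equation}\label{eq:orbit}
q_{j+1}-q_j=J(w_j+w_{j+1})\qquad(j\in\Z/n)
\end{equation}
with $q_j=q(w_j)$. Under this correspondence $T$ becomes $\sigma$.

Define a linear map $S:E\to E$ by $(Sw)_{j+1}-(Sw)_j=J(w_j+w_{j+1})$, and set
\[Q(w)=\ip{Sw}{w},\qquad L(w)=\sum_jh(w_j),\qquad \M=\{w\in E:Q(w)=1\}.\]
Both $Q$ and $L$ are $\sigma$-invariant. Up to a term independent of $j$, we have $(Sw)_j=J\big(w_j+2\sum_{1\le i<j}w_i\big)$. Hence
\begin{equation}\label{eq:area}
Q(w)=2\sum_{1\le i<j\le n}\ip{Jw_i}{w_j}.
\end{equation}

\begin{lem}\label{lem:quadric}
The map $S$ is symmetric, and $\M$ is a manifold that retracts by an equivariant deformation onto an invariant sphere $S^{N-1}$. The shift $\sigma$ has no fixed point in $\M$. If $n=p$ or $n=2p$ with $p$ prime, the subgroup of order $p$ of $\Z/n$ acts freely on $\M$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/n}$. The space $E$ is the orthogonal sum of the invariant subspaces
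\[E_k=\{(\zeta^{kj}a)_j:a\in\mathbb C^d\},\qquad k=1,\dots,n-1.\]
On $E_k$, the map $S$ is multiplication by $i(\zeta^k+1)/(\zeta^k-1)=\cot(\pi k/n)$. So $S$ is symmetric. The form $Q$ is positive definite on $E^+=\bigoplus_{k<n/2}E_k$, which has dimension $N$, and nonpositive on the orthogonal complement $E'$. It follows that $\M$ is equivariantly diffeomorphic to $S^{N-1}\times E'$.

A vector of $E$ fixed by $\sigma^2$ has $w_j+w_{j+1}=0$ for all $j$, so $Q(w)=0$. Hence neither $\sigma$ nor $\sigma^2$ has a fixed point in $\M$. This gives the last two assertions.
\end{proof}

\begin{prop}\label{prop:principle}
The fixed points of $T^n$ correspond bijectively to the critical points of $L$ on $\M\cap E^*$, and $T$ corresponds to $\sigma$. The nullity of a critical point equals $\dim\ker(dT^n-I)$. In particular it is at most $2d$.
\end{prop}

\begin{proof}
Let $\Phi=L-Q/2$. A point $w\in E^*$ is critical for $\Phi$ if and only if $q(w_j)-(Sw)_j$ is independent of $j$, which is \eqref{eq:orbit}. At such a point Euler's identity gives $Q(w)=L(w)>0$, and $v=w/\sqrt{Q(w)}$ is critical for $L|_\M$. Conversely, let $v\in\M\cap E^*$ be critical. Then $\nabla L(v)=\lambda Sv$ in $E$, with $\lambda=L(v)>0$, and $w=\lambda v$ is critical for $\Phi$.

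Put $D_j=D^2h(w_j)$. The Hessian of $\Phi$ at $w$ is the form
\begin{equation}\label{eq:hessian}
H(\xi,\xi)=\sum_j\ip{D_j\xi_j}{\xi_j}-Q(\xi).
\end{equation}
Its kernel consists of the cyclic sequences with $(D_{j+1}-J)\xi_{j+1}=(D_j+J)\xi_j$; these automatically have sum zero. The equation says that the vectors $(D_j-J)\xi_j$ form an orbit of $dT$. So $\ker H$ is isomorphic to $\ker(dT^n-I)$.

The Hessian of $L|_\M$ at $v$ is the restriction of $\lambda H$ to $T_v\M$. Since $H(w,\xi)=-\ip{Sw}{\xi}$, the splitting $E=\R w\oplus T_v\M$ is $H$-orthogonal, and $H(w,w)<0$. The two Hessians therefore have the same nullity.
\end{proof}

The function $L$ is not smooth where some $w_j$ vanishes. The next lemma shows that these points contribute nothing.

\begin{lem}\label{lem:compact}
Let $K_s$ be tables whose support functions $h_s$ converge to $h$ in $C^1$ on the unit sphere, and let $\varepsilon_s\to0$. Suppose that $w^s\in E\setminus\{0\}$ and $q_j^s\in K_s$ satisfy \eqref{eq:orbit}, and that $q^s_j=\nabla h_s(w^s_j)$ whenever $|w_j^s|>\varepsilon_s|w^s|$. Then a subsequence of $w^s$ converges to a point of $E^*$ that represents an $n$-periodic orbit of $K$.
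\end{lem}

\begin{proof}
Passing to a subsequence, assume that
\[w^s/|w^s|\to v\in E,\qquad |w^s|\to\rho\in[0,\infty],\qquad q_j^s\to q_j\in K.\]
Then $q_j=q(v_j)$ whenever $v_j\ne0$.

Suppose $\rho=0$. By \eqref{eq:orbit} all the $q_j$ coincide. So the nonzero $v_j$ are outer normals at a single point of $\partial K$, and are positive multiples of one vector. This contradicts $\sum v_j=0$.

Suppose $\rho=\infty$. Then $v_{j+1}=-v_j$ for all $j$. So $n$ is even and no $v_j$ vanishes. The alternating sum of the equations \eqref{eq:orbit} gives $\sum(-1)^jq_j^s=0$. In the limit we get $q(v_1)=q(-v_1)$, which is impossible.

Thus $0<\rho<\infty$, and $w=\rho v$ satisfies \eqref{eq:orbit}. If $w\notin E^*$, there is $j$ with $w_j=0$ and $w_{j+1}\ne0$. Then $q_j=q(w_{j+1})-Jw_{j+1}$ lies outside $K$, a contradiction.
\end{proof}

For $\varepsilon>0$, choose a smooth function $\chi$ on $[0,\infty)$ that is constant near $0$, has $0\le\chi'\le1$, and satisfies $\chi(t)=t$ for $t\ge\varepsilon$. Define
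\[L_\varepsilon(w)=\sum_j\chi\big(h(w_j)\big).\]
This function is smooth and $\sigma$-invariant, and $L\le L_\varepsilon\le L+n\varepsilon$. In particular it is proper and bounded below on $\M$.

\begin{prop}\label{prop:smooth}
For all small $\varepsilon$, the critical points of $L_\varepsilon|_\M$ are exactly the critical points of $L$ on $\M\cap E^*$, and $L_\varepsilon=L$ near each of them.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:compact}, the solutions of \eqref{eq:orbit} that represent orbits form a compact subset of $E^*$. Hence so do the critical points of $L$ on $\M\cap E^*$. For small $\varepsilon$ they all satisfy $\min_jh(v_j)>\varepsilon$, and are critical for $L_\varepsilon$.

Conversely, suppose that for a sequence $\varepsilon\to0$ there are critical points $v$ of $L_\varepsilon|_\M$ with $\min_jh(v_j)\le\varepsilon$. Put $q_j=\nabla(\chi\circ h)(v_j)$. Then $q_j\in K$, because $0\in K$ and $0\le\chi'\le1$. Also $q_j=q(v_j)$ when $h(v_j)\ge\varepsilon$.

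Criticality means that $q_j-\lambda(Sv)_j$ is independent of $j$, where
\[\lambda=\sum_j\chi'\big(h(v_j)\big)\,h(v_j).\]
Since $|v|$ is bounded away from zero on $\M$, we have $\lambda>0$ for small $\varepsilon$. For the same reason, $w=\lambda v$ and the $q_j$ satisfy the assumptions of Lemma~\ref{lem:compact}. So a subsequence of the $w$ converges to an orbit in $E^*$, where $Q>0$. Then $v=w/\sqrt{Q(w)}$ converges in $E^*$ as well. This contradicts $\min_jh(v_j)\le\varepsilon$.
\end{proof}

From now on $f=L_\varepsilon|_\M$, with $\varepsilon$ as in Proposition~\ref{prop:smooth}. The $n$-periodic orbits of $K$ are then the $\sigma$-orbits of critical points of $f$, and $\sigma$ is a displacing symmetry of $f$.

\section{Proofs of Theorems B and C. Genericity and sharpness}

\subsection{The lower bounds}
For the bounds on $n$-periodic orbits we may assume that there are finitely many, so that $f$ has finitely many critical points. By Lemma~\ref{lem:quadric}, Theorem~A applies with $m=N-1$.

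\begin{proof}[Proof of Theorem B{\rm(a)}]
By Propositions~\ref{prop:principle} and~\ref{prop:smooth}, $f$ is a Morse function. By Theorem~A it has critical points of each index $0,\dots,N-1$. Points with different indices lie on different $\sigma$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) By Lemma~\ref{lem:quadric}, a subgroup $G$ of prime order acts freely on $\M$. Let $s$ be the number of critical values of $f$. The Lusternik--Schnirelman deformation argument covers $\M$ by $s$ invariant open sets, each of which maps equivariantly to $G$. A partition of unity then gives an equivariant map from $S^{N-1}\subset\M$ to the join of $s$ copies of $G$. This join is a free $G$-complex of dimension $s-1$.

By Dold's theorem \cite{Dold}, a sphere $S^{N-1}$ with a free action has no equivariant map to a free complex of smaller dimension. Hence $s\ge N$. Different critical values belong to different orbits.

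(b) Consider an isolated critical point of index $\iota$ and nullity $\nu$. By the shifting theorem \cite[Chapter~8]{MW}, its critical groups vanish outside the degrees $\iota,\dots,\iota+\nu$. Moreover, if $C_\iota$ or $C_{\iota+\nu}$ is nonzero, then all the other groups vanish. Since $\nu\le2d$, each orbit has nonzero critical groups in at most $2d-1$ degrees. By Theorem~A, all $N$ degrees $0,\dots,N-1$ occur.

(c) The case $n=3$ follows from (a), so let $n\ge4$. Here we make no finiteness assumption. For $k\ge3$, let $\mu_k>0$ be the minimum of $L/\sqrt Q$ over $k$-tuples with sum zero and $Q>0$. By \eqref{eq:area}, inserting a zero entry changes neither $L$ nor $Q$. So $\mu_k$ is nonincreasing in $k$.

Repeating a $k$-tuple $r$ times multiplies both $L$ and $Q$ by $r$. Therefore a critical point of $f$ of minimal period $k<n$ has value at least
\[\sqrt{n/k}\,\mu_k\ge\sqrt2\,\mu_{n-1}.\]

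Let $u$ be an $(n-1)$-tuple with $Q(u)=1$ and $L(u)=\mu_{n-1}$. Splitting an entry $u_j$ into two consecutive entries $(1-t)u_j$ and $tu_j$ preserves $L$ and $Q$. Doing this for each $j$ in turn gives a path in $\M$ from $(0,u)$ to $(u,0)=\sigma(0,u)$, on which $L=\mu_{n-1}$.

Take $\varepsilon$ small, and choose a regular value $a$ of $f$ with $\mu_{n-1}+n\varepsilon<a<\sqrt2\,\mu_{n-1}$. The component $Z$ of $\{f\le a\}$ containing the path is compact and $\sigma$-invariant. All its critical points have minimal period $n$. If $Z$ contains two critical levels, we are done. Otherwise every sublevel of $f|_Z$ above the minimum is a deformation retract of $Z$, so the set of minimizers is connected. As $\sigma$ acts on it without fixed points, it is infinite.
\end{proof}

\begin{proof}[Proof of Corollary D]
Suppose that the limit superior $c$ is finite, and let $\delta>0$. Then $P(x)\le(c+\delta)x^2+C$ for all $x\ge1$ and some constant $C$. An orbit of minimal period $k$ is $n$-periodic for $\lfloor R/k\rfloor$ values $n\le R$. So Theorem~C(b) gives
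\[\frac{dR^2}{2(2d-1)}+O(R)\le\sum_{1\le j\le R}P(R/j)\le(c+\delta)\frac{\pi^2}6R^2+CR.\]
This proves the first bound. For a generic table, use parts (a) and (b) of Theorem~B in place of Theorem~C(b).
\end{proof}

\subsection{Genericity of nondegenerate orbits}
Multijet transversality is a standard tool for genericity in inner billiards; see \cite{PS}. Some care is needed here, since an orbit may touch $\partial K$ several times at the same point.

\begin{proof}[Proof of Theorem B{\rm(b)}]
For a polygon $z\in(\R^{2d})^n$, define $q_j$ and $w_j$ by $z_j=q_j-Jw_j$ and $z_{j+1}=q_j+Jw_j$. If $z$ is an orbit, then $w_j$ and $w_{j+1}$ are linearly independent. Indeed, if $w_{j+1}$ is a positive multiple of $w_j$, then only the left side of \eqref{eq:orbit} vanishes. If it is a negative multiple, then only the right side is orthogonal to $w_j$.

Fix a surjection $\tau:\Z/n\to\{1,\dots,r\}$. Let $\mathcal P$ be the semialgebraic set of polygons such that consecutive $w_j$ are independent, and such that $q_j$ and $\theta_j=w_j/|w_j|$ depend only on $\tau(j)$. Every $n$-periodic orbit lies in such a set, with $r$ the number of its distinct directions $\theta_j$.

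\emph{Step 1: $\dim\mathcal P\le2dr$.} Since $z_{j+1}=2q_j-z_j$, a polygon in $\mathcal P$ is determined by $z_0$ and its $r$ midpoints, through
\[(-1)^jz_j=z_0-2\sum_{0\le i<j}(-1)^iq_i.\]
If $n$ is odd, the condition $z_n=z_0$ determines $z_0$ from the midpoints. If $n$ is even, it says that $\sum(-1)^iq_i=0$. When this is a nontrivial relation among the $r$ midpoints, we get $\dim\mathcal P\le2d(r-1)+2d$.

Otherwise each fiber of $\tau$ contains an even index $j$ and an odd index $j'$. The vector $z_j+z_{j'}-2q_j=-J(w_j+w_{j'})$ is then a function of the midpoints alone, and it is a positive multiple of $-J\theta_j$. So the midpoints determine all the lines $q_j+\R J\theta_j$. Each vertex is the intersection of two nonparallel such lines, so the midpoints determine the polygon.

\emph{Step 2.} A $2$-jet of $h$ at a point $\theta$ of the unit sphere is equivalent to a triple $(\theta,q,A)$. Here $q=\nabla h(\theta)$, and $A$ is the restriction of $D^2h(\theta)$ to $\theta^\perp$. For $z\in\mathcal P$ and arbitrary symmetric forms $A_1,\dots,A_r$, formula \eqref{eq:hessian} becomes
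\[H(\xi,\xi)=\sum_j|w_j|^{-1}\ip{A_{\tau(j)}\xi_j^\perp}{\xi_j^\perp}-Q(\xi),\]
where $\xi_j^\perp$ is the component orthogonal to $w_j$. We claim that, for each $z$, the polynomial $\det H$ in $A_1,\dots,A_r$ is not identically zero.

Complexify $E$, and take every $A_l$ equal to $t$ times the identity, with $t$ not real. Let $\xi$ be in the kernel of $H$. The imaginary part of $H(\xi,\bar\xi)=0$ gives $\xi_j^\perp=0$ for all $j$. The kernel equation then reduces to $S\xi=0$, so $\xi_j+\xi_{j+1}=0$. Since $w_j$ and $w_{j+1}$ are independent, $\xi=0$. This proves the claim.

\emph{Step 3.} Let $e=d(2d-1)$ be the dimension of the space of forms $A$. By Steps 1 and 2, the set of $(z,A_1,\dots,A_r)$ with $\det H=0$ has dimension at most $2dr+er-1$. The space of $r$-tuples of $2$-jets has dimension $(2d-1)r+2dr+er$. So the tuples that produce a degenerate orbit in $\mathcal P$ form a semialgebraic set of codimension greater than $(2d-1)r$.

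Such a set is a finite union of submanifolds, and $(2d-1)r$ is the dimension of the space of $r$ distinct points on the sphere. By the multijet transversality theorem \cite[Chapter~II, Theorem~4.13]{GG}, the multijet of $h$ misses this set for a residual set of $h$. There are only countably many pairs $(n,\tau)$, and the support functions of tables form an open set, so the assertion follows.
\end{proof}

\subsection{Sharpness}
We use the following standard consequence of the implicit function theorem. Let $C$ be a compact nondegenerate critical manifold of a function $F$, and suppose that $G|_C$ is a Morse function. Then, for small $\delta\ne0$, the critical points of $F+\delta G$ near $C$ are nondegenerate and correspond bijectively to those of $G|_C$. The correspondence respects any finite symmetry of the data.

\begin{proof}[Proof of Theorem B{\rm(c)}]
For the unit ball, $Tz=e^{2i\alpha}z$, where $\cos\alpha=1/|z|$ and $0<\alpha<\pi/2$. The fixed points of $T^n$ form the spheres $\alpha=\pi k/n$, for $0<k<n/2$. Since $d\alpha/d|z|\ne0$, the kernel of $dT^n-I$ is the tangent space of the sphere. So the critical set of $\Phi$ in $E^*$ consists of the nondegenerate manifolds
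\[C_k=\big\{\big(\tan(\pi k/n)\,\zeta^{kj}\theta\big)_j:\theta\in S^{2d-1}\big\},\qquad0<k<n/2.\]
On $C_k$ the shift acts as multiplication by $\zeta^k$. The order $m$ of $\zeta^k$ is a divisor of $n$, and $m\ge3$.

Choose distinct real numbers $a_1,\dots,a_d$ and small $\delta,\eta>0$. For $\theta=(\theta_1,\dots,\theta_d)\in S^{2d-1}$, put
\[g(\theta)=\sum_{l=1}^da_l|\theta_l|^2+\delta\sum_{l=1}^d\ \sum_{b\mid n,\ b\ge3}\eta^b\operatorname{Re}\theta_l^{\,b},\]
and extend $g$ to be positively homogeneous of degree one. For small $s>0$, the function $|w|+sg(w)$ is the support function of a table $K_s$.

Passing from the ball to $K_s$ adds $s\sum_jg(w_j)$ to $\Phi$. On $C_k$, this term is a positive multiple of
\[g_k(\theta)=\sum_la_l|\theta_l|^2+\delta\sum_l\ \sum_{b:\ m\mid b\mid n}\eta^b\operatorname{Re}\theta_l^{\,b}.\]
The first sum has the $d$ coordinate circles as its critical set, and they are nondegenerate. On each circle, with angular coordinate $\varphi$, the second sum equals $\delta\eta^m(\cos m\varphi+O(\eta))$ in $C^2$. For small $\eta$, this is a Morse function with $2m$ critical points, which form two orbits of the shift.

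Choose $\eta$, then $\delta$, then $s$ sufficiently small. Each $g_k$ is then a Morse function with exactly $2d$ critical orbits. So $K_s$ has exactly $2d$ orbits of period $n$ near each $C_k$, and they are nondegenerate. By Lemma~\ref{lem:compact} it has no others. There are $\lfloor(n-1)/2\rfloor$ values of $k$, so the total is $N(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT1} P. Albers, A. Ch\'avez C\'aliz, S. Tabachnikov, \emph{Outer symplectic billiards}, preprint (2024).

\bibitem{ACT2} P. Albers, A. Ch\'avez C\'aliz, S. Tabachnikov, \emph{Outer symplectic billiard map at infinity}, preprint (2025).

\bibitem{ACT3} P. Albers, A. Ch\'avez C\'aliz, S. Tabachnikov, \emph{Symplectic billiards as Minkowski billiards}, arXiv:2607.05986.

\bibitem{Cl} F. H. Clarke, \emph{A classical variational principle for periodic Hamiltonian trajectories}, Proc. Amer. Math. Soc. \textbf{76} (1979), 186--188.

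\bibitem{Dold} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{FT} M. Farber, S. Tabachnikov, \emph{Topology of cyclic configuration spaces and periodic trajectories of multi-dimensional billiards}, Topology \textbf{41} (2002), 553--589.

\bibitem{GGP} R. Giamb\`o, F. Giannoni, P. Piccione, \emph{Functions on the sphere with critical points in pairs and orthogonal geodesic chords}, arXiv:1503.06176.

\bibitem{GG} M. Golubitsky, V. Guillemin, \emph{Stable mappings and their singularities}, Springer, 1973.

\bibitem{HK} P. Haim-Kislev, \emph{On the symplectic size of convex polytopes}, Geom. Funct. Anal. \textbf{29} (2019), 440--463.

\bibitem{Kar} R. N. Karasev, \emph{Periodic billiard trajectories in smooth convex bodies}, Geom. Funct. Anal. \textbf{19} (2009), 423--428.

\bibitem{MW} J. Mawhin, M. Willem, \emph{Critical point theory and Hamiltonian systems}, Springer, 1989.

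\bibitem{PS} V. Petkov, L. Stoyanov, \emph{Geometry of reflecting rays and inverse spectral problems}, Wiley, 1992.

\bibitem{T95} S. Tabachnikov, \emph{On the dual billiard problem}, Adv. Math. \textbf{115} (1995), 221--249.

\bibitem{T03} S. Tabachnikov, \emph{On three-periodic trajectories of multi-dimensional dual billiards}, Algebr. Geom. Topol. \textbf{3} (2003), 993--1004.

\bibitem{T15} S. Tabachnikov, \emph{A baker's dozen of problems}, Arnold Math. J. \textbf{1} (2015), 59--67.

\end{thebibliography}
\end{document}
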